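\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\uH}{\underline{H}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

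\begin{document}

\title{Reduced higher Abel--Jacobi maps via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr showed that a quotient of each of Lewis's higher Abel--Jacobi
invariants of a $0$-cycle is a differential character computed by membrane
integrals. We give a short proof, by showing that all these characters are
pulled back from a single one attached to the diagonal. The explicit currents
for products of curves then follow from Stokes' theorem.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

How can one certify that a $0$-cycle on a smooth projective variety $X$ is not
rationally equivalent to zero? On a curve, one writes a cycle of degree zero
as $\partial\Gamma$ and integrates the holomorphic $1$-forms over $\Gamma$.
Mumford \cite{Mu} showed that this test misses a great deal when
$n=\dim X>1$. If $X$ is defined over $\Qb$, however, a cycle $\cZ$ over a
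finitely generated field $k=\Qb(S)$ is a family $\zeta$ of $0$-cycles over an
open set $U\subset S$, and the test can be repeated with parameters. As the
parameter runs over a topological $(i-1)$-cycle $\cC$ in $U$, the family
sweeps out a cycle $\zeta_*\cC$ in $X$. If $\zeta_*\cC=\partial\Gamma$, put
\[
\chi_i(\cZ)(\cC):=\int_\Gamma(\cdot)\ \in\ \Omega^i(X)^\vee/\{\text{periods}\}.
\]

There is also an abstract approach. Lewis \cite{L} uses the absolute Hodge
class of $\zeta$ to define a filtration $\cL^\bullet$ on $CH^n(X_k)\otimes\Q$,
with invariants $\Psi_i$ on its graded pieces; see \cite{GG,mS} for related
constructions. The main theorem of Kerr's paper
\cite[Prop.~11.2, Cor.~11.3]{Ke} connects the two. It says that
\[
\chi_i=\phi_i\circ\Psi_i\quad\text{on }\cL^i,
\]
where $\phi_i$ discards the part of $H^{2n-i}(X)$ that pairs trivially with
holomorphic forms. No conjecture is assumed, and the closure of $\zeta$ need
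not be homologous to zero. Our purpose is to give a simpler proof of this
theorem, in the same generality.

The proof in \cite[\S\S10--11]{Ke} takes place on the level of currents. It
presents the target of $\Psi_i$ by K\"unneth-decomposed triples, which calls
for an analysis of classes supported over divisors of $S$, and it constructs a
current representing $\chi_i(\cZ)$. The class of the closure of $\zeta$ is
then moved into $\cL^i$ by a correction supported over a divisor, and a
membrane is cut out of the resulting coboundary. The reduced invariants were
later extended to higher Chow cycles in \cite[\S7]{KL}.

We need none of these steps. We extend $\phi_i\circ\Psi_i$ to \emph{all}
families of $0$-cycles, compatibly with change of base. The extension applies
in particular to the diagonal, which is the family of all points of $X$, and
gives a character $h_\Delta$ on $X$ with
$h_\Delta(\partial\Gamma)=\int_\Gamma(\cdot)$. On a finite cover of $U$, the
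family $\zeta$ is a sum of graphs, and a graph is a pull-back of the diagonal.
Hence
\[
\phi_i(\Psi_i(\cZ))(\cC)=h_\Delta(\zeta_*\cC)=h_\Delta(\partial\Gamma)
=\int_\Gamma(\cdot).
\]

Each ingredient has a history. Reducing a family of $0$-cycles to a sum of
graphs is the device behind the induced differentials of \cite{Mu}. Computing
a character on a universal example goes back to Cheeger and Simons \cite{CS},
and is familiar from the construction of the regulator on $K_2$ by pull-back
from $\C^*\times\C^*$ (see \cite{De2}). The splitting which provides our
extension is a Hodge-theoretic form of Deligne's decomposition \cite{De1},
and is a standard tool for this filtration. Our contribution is to combine
them so that the comparison reduces to the diagonal. This reduction is special
to $0$-cycles.

Part 1 (\S\S2--3) defines the objects in the theorem. Part 2 contains the
proof (\S4) and derives, for every $n$, the currents on products of curves
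that are written down in \cite[\S14]{Ke} (\S5). No result of \cite{Ke} is
used. Throughout, cycles, chains and Chow groups have rational coefficients,
chains are smooth singular chains, and $M$ denotes a smooth quasi-projective
complex variety.

\part{Definition of the invariants}

\section{\textbf{Spreads and the Leray filtration}}

Let $X$ and $S$ be smooth projective varieties over $\Qb$, with $\dim X=n$ and
$\Qb(S)\cong k\subset\C$. Let $U$ run over the nonempty affine open subsets of
$S$ defined over $\Qb$. A cycle $\cZ\in Z^n(X_k)$ has a closure $\bar\zeta$ on
$S\times X$, whose restriction $\zeta$ to $U\times X$ is its \emph{spread};
this identifies $CH^n(X_k)$ with $\varinjlim CH^n(U\times X)$. A cohomology
group of $\eta_S$ means the direct limit of the groups of the complex
varieties $U_\C$. An underline denotes the image in this limit of the
corresponding group of $S$.

\subsection*{Absolute Hodge cohomology}

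Let $R\Gamma(M)\in D^b(\MHS)$ be the complex of rational mixed Hodge
structures computing $H^*(M)$. For $\sK\in D^b(\MHS)$ put
\[
H^j_\cH(M,\sK):=\Hom_{D^b(\MHS)}\bigl(\Q(0),R\Gamma(M)\otimes\sK[j]\bigr).
\]
We use the following basic properties of this theory
(\cite{B}; see also \cite[\S2]{Ja}, \cite[\S2]{KL}).

\smallskip
\noindent\textbf{(H1)} There is a natural K\"unneth isomorphism
$R\Gamma(M\times X)\cong R\Gamma(M)\otimes R\Gamma(X)$. The cycle class
$c_\cH:CH^r(M)\to H^{2r}_\cH(M,\Q(r))$ lifts the Betti class, and commutes
with pull-back and with proper push-forward.

\smallskip
\noindent\textbf{(H2)} In $\MHS$ one has $\Ext^j=0$ for $j\ge2$. Hence each
object of $D^b(\MHS)$ is the direct sum of its shifted cohomology objects, and
for a Hodge structure $\sH$ there is a short exact sequence
\[
\Ext^1\bigl(\Q(0),H^{j-1}(M)\otimes\sH\bigr)\overset{q}{\hookrightarrow}
H^j_\cH(M,\sH)\overset{p}{\twoheadrightarrow}
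\Hom\bigl(\Q(0),H^{j}(M)\otimes\sH\bigr).
\]

\smallskip
\noindent\textbf{(H3)} Forgetting weights maps $H^j_\cH(M,\sH)$, naturally in
$M$, to the $j$th cohomology of the Deligne--Beilinson complex
\begin{equation}\label{cone}
\begin{gathered}
C^\bullet(M,\sH_\Q)\oplus F^0\bigl(A^\bullet(M)\otimes\sH_\C\bigr)
\oplus C^{\bullet-1}(M,\sH_\C),\\
D(a,b,c)=(-\delta a,\,-db,\,\delta c+a-b).
\end{gathered}
\end{equation}
Here $C^\bullet$ denotes cochains. The complex $A^\bullet(M)$ consists of
$C^\infty$ forms with logarithmic poles on a good compactification, and forms
are regarded as cochains by integration. In this description $p(a,b,c)=[a]$
and $q[c]=(0,0,c)$.

\subsection*{The filtration}

Take $\sK:=R\Gamma(X)(n)[2n]$, so that
$H^{2n}_\cH(M\times X,\Q(n))=H^0_\cH(M,\sK)$. The cohomology of $\sK$ in degree
$-j$ is $\sH_j:=H^{2n-j}(X,\Q(n))$. For $\xi\in CH^n(M\times X)$, denote the
K\"unneth components of the Betti class by
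\[
[\xi]_j\in H^j(M,\Q)\otimes\sH_j=\Hom_\Q\bigl(H_j(M,\Q),\sH_j\bigr).
\]
For the diagonal $\Delta\subset X\times X$, the map $[\Delta]_j$ is
Poincar\'e duality. We use it to identify $H_j(X,\Q)$ with $\sH_j$.

The Leray filtration of $M\times X\to M$ is induced by truncation:
$\cL^i$ is the image of $H^0_\cH(M,\tau_{\le-i}\sK)$ in $H^0_\cH(M,\sK)$
(\cite{L}; compare \cite[\S1]{mS}, \cite[\S4]{KL}). By (H2) there is an
isomorphism $\sK\cong\bigoplus_j\sH_j[j]$ inducing the identity on cohomology.
\emph{Fix one.} It gives decompositions
\begin{equation}\label{split}
H^{2n}_\cH(M\times X,\Q(n))=\bigoplus_j H^j_\cH(M,\sH_j),\qquad
\cL^i=\bigoplus_{j\ge i}H^j_\cH(M,\sH_j).
\end{equation}
They are natural in $M$, because the choice involved only $X$. The projections
$\pr_j$ onto the summands satisfy $p(\pr_jc_\cH(\xi))=[\xi]_j$. The
restriction of $\pr_i$ to $\cL^i$ is independent of the choice, being induced
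by the canonical map $\tau_{\le-i}\sK\to\sH_i[i]$.

Applying \eqref{split} to the inclusions $U\subset S$, we get
\[
Gr^i_\cL\uH^{2n}_\cH(\eta_S\times X,\Q(n))=\uH^i_\cH(\eta_S,\sH_i).
\]
By definition $\cZ$ lies in $\cL^iZ^n(X_k)$, and its class in
$\cL^iCH^n(X_k)$, if $c_\cH(\zeta)\in\cL^i$ for small $U$. Its $i$th
\emph{higher Abel--Jacobi invariant} is then
\[
\Psi_i(\cZ):=\pr_i\,c_\cH(\zeta)\in\uH^i_\cH(\eta_S,\sH_i).
\]
If $[\zeta]_i=p(\Psi_i(\cZ))$ vanishes, one sets
$[AJ\zeta]_{i-1}:=q^{-1}(\Psi_i(\cZ))$.

\section{\textbf{The reduced targets}}

Fix $i\ge1$ and write $\sH=\sH_i=H_i(X,\Q)$. The annihilator in $\sH_\C$ of
the space $\Omega^i(X)$ of holomorphic $i$-forms is $F^{1-i}\sH_\C$. Put
\[
V:=\sH_\C/F^{1-i}\sH_\C=\Omega^i(X)^\vee,\qquad
\Lambda:=\operatorname{im}(\sH_\Q\to V).
\]
Let $\theta\in\Omega^i(X)\otimes V$ be the identity tensor. For an $i$-chain
$\Gamma$ in $X$, the vector $\int_\Gamma\theta\in V$ is the functional
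$\omega\mapsto\int_\Gamma\omega$. So the map $\sH_\Q\to V$ is
$\gamma\mapsto\int_\gamma\theta$.

\subsection*{The map $\phi_i$}

The group $H^i_\cD(M,\Lambda\{i\})$ is the $i$th cohomology of
\begin{equation}\label{redcone}
C^\bullet(M,\Lambda)\oplus\bigl(F^iA^\bullet(M)\otimes V\bigr)\oplus
C^{\bullet-1}(M,V),
\end{equation}
with the differential of \eqref{cone}. For projective $M$ it is the
hypercohomology of
$\Lambda\to\mathcal O_M\otimes V\to\dots\to\Omega_M^{i-1}\otimes V$.
In the sum
$F^0(A^\bullet\otimes\sH_\C)=\sum_rF^rA^\bullet\otimes F^{-r}\sH_\C$, the terms
with $r<i$ are killed by $\sH_\C\to V$. So this projection maps the complex
\eqref{cone} to the complex \eqref{redcone}. By (H3) we obtain a commutative
diagram, natural in $M$:
{\small
\begin{equation}\label{diag}
\minCDarrowwidth14pt
\begin{CD}
\Ext^1(\Q(0),H^{i-1}(M)\otimes\sH)@>q>>H^i_\cH(M,\sH)@>p>>
\Hom(\Q(0),H^i(M)\otimes\sH)\\
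@VV{{}''\phi_{i-1}}V @VV{\phi_i}V @VV{{}'\phi_i}V\\
H^{i-1}(M,V/\Lambda)@>q>>H^i_\cD(M,\Lambda\{i\})@>p>>
H^i(M,\Lambda)\cap(F^iH^i(M)\otimes V).
\end{CD}
\end{equation}}%
The bottom row is the short exact sequence of the cone \eqref{redcone}, and
all three vertical arrows are projections of coefficients. By naturality
$\phi_i$ induces
\[
\phi_i:\ Gr^i_\cL\uH^{2n}_\cH(\eta_S\times X,\Q(n))\longrightarrow
\uH^i_\cD(\eta_S,\Lambda\{i\}).
\]

\subsection*{Differential characters}

A \emph{character} on $M$ is a $\Q$-linear map $h$ from $(i-1)$-cycles in $M$
to $V/\Lambda$, for which there is a closed holomorphic $V$-valued $i$-form
$b$ with
\[
h(\partial\cK)\equiv\int_\cK b\pmod\Lambda
\qquad\text{for all $i$-chains }\cK.
\]
The form $b$, called the \emph{curvature}, is unique. Indeed $\Lambda$ is
countable, while the integrals of a nonzero form over a suitable shrinking
family of simplices take uncountably many values. The next lemma is the usual
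description of Deligne classes by characters (cf.\ \cite{CS,HS}).

\begin{lem}\label{char}
Sending $(a,b,c)$ to the function $\cC\mapsto c(\cC)\bmod\Lambda$ embeds
$H^i_\cD(M,\Lambda\{i\})$ in the group of characters on $M$, naturally in $M$.
The curvature of this function is $b$. If $M$ is projective, every character
is obtained.
\end{lem}

\begin{proof}
In a cocycle, $b$ is closed of type $(i,0)$, hence holomorphic, and
$\delta c=b-a\equiv b$ modulo $\Lambda$. Since $F^iA^{i-1}=0$, a coboundary
has the form $(-\delta a',0,\delta c'+a')$, and its character is zero.

Conversely, suppose that $c$ is $\Lambda$-valued on cycles. Then $b=0$ by
uniqueness of curvature. Choose a $\Lambda$-valued cochain $a'$ that agrees
with $c$ on cycles. As $c-a'$ vanishes on cycles, it equals some $\delta c'$.
Thus $a=-\delta c=-\delta a'$ and $(a,b,c)=D(a',0,c')$.

Finally, given a character with curvature $b$ on a projective $M$, lift it to
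a $V$-valued cochain $c$ and take the cocycle $(b-\delta c,b,c)$.
\end{proof}

So $\uH^i_\cD(\eta_S,\Lambda\{i\})$ consists of the characters on $S$, two
being identified if they agree on some $U$. If $p$ kills such an element, its
curvature vanishes on some $U$, hence on $S$, and the element comes from
$\uH^{i-1}(\eta_S,V/\Lambda)$.

\begin{rem}
These are the maps of \cite[(10.3)]{Ke}, where the same cones are resolved by
chains and currents. A class in $\cL^i$ is written there as a closed triple of
sums of products whose $X$-factors have degree at most $2n-i$, that is, as a
cocycle of the truncated complex. One passes to the cohomology classes of the
$X$-factors of degree $2n-i$, which is the map $\tau_{\le-i}\sK\to\sH[i]$,
and then projects to $V$. The associated character is the same in both
resolutions. For $\cC$ has a neighbourhood with $H^i=0$ \cite[\S2]{SS}; there
the class is represented by $(0,dR,R)$ with $R$ a smooth form, and both
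recipes give $\int_\cC R$.
\end{rem}

\part{Computation of the invariants}

\section{\textbf{Membrane integrals}}

Write $\zeta=\sum_Y m_YY$ with $Y$ irreducible, and shrink $U$ until every
$Y\to U$ is finite \'etale. Given a simplex in $U$, take all its lifts to each
$Y$, weight them by $m_Y$, and project to $X$. This defines a chain map
$\zeta_*$ from $U$ to $X$. It satisfies
$\int_{\zeta_*\cK}\theta=\int_\cK\zeta^*\theta$, where $\zeta^*\theta$ is the
corresponding weighted sum of traces of $\theta$. When an $(i-1)$-cycle $\cC$
in $U$ has $\zeta_*\cC=\partial\Gamma$, set
\begin{equation}\label{chi}
\chi_i(\cZ)(\cC):=\int_\Gamma\theta\ \in V/\Lambda.
\end{equation}
Two choices of $\Gamma$ differ by a cycle, and so give the same value.

\begin{thm}[Kerr]\label{main}
Let $\cZ\in\cL^iZ^n(X_k)$, and let $U$ be sufficiently small.
\begin{enumerate}
\item[(i)] For every $(i-1)$-cycle $\cC$ in $U$, the cycle $\zeta_*\cC$ bounds
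in $X$.
\item[(ii)] The function $\chi_i(\cZ)$ is a character with curvature
$\zeta^*\theta$, and it extends to a character on $S$. It therefore defines an
element of $\uH^i_\cD(\eta_S,\Lambda\{i\})$.
\item[(iii)] $\chi_i(\cZ)=\phi_i(\Psi_i(\cZ))$.
\end{enumerate}
\end{thm}

Put $\overline{[\zeta]_i}:=p(\chi_i(\cZ))$, which is the class of
$\zeta^*\theta$. If it vanishes, put
$\overline{[AJ\zeta]_{i-1}}:=q^{-1}(\chi_i(\cZ))$. Part (iii) and the diagram
\eqref{diag} immediately give the following.

\begin{cor}
\emph{(i)} The map $\chi_i$ descends to $Gr^i_\cL CH^n(X_k)$.

\emph{(ii)} One has $\overline{[\zeta]_i}={}'\phi_i([\zeta]_i)$. If
$[\zeta]_i=0$, then
$\overline{[AJ\zeta]_{i-1}}={}''\phi_{i-1}([AJ\zeta]_{i-1})$.

\emph{(iii)} If $\overline{[\zeta]_i}$ or $\overline{[AJ\zeta]_{i-1}}$ is
nonzero, the class of $\cZ$ lies outside $\cL^{i+1}CH^n(X_k)$, and so is
nonzero.
\end{cor}

\begin{proof}[Proof of the Theorem]
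For any $M$ and any $\xi\in CH^n(M\times X)$, whatever its position in the
filtration, Lemma \ref{char} provides a character
\[
h_\xi:=\phi_i\bigl(\pr_i\,c_\cH(\xi)\bigr)
\]
on $M$. All three maps are natural in $M$. So for a morphism $f:M'\to M$ and
an $(i-1)$-cycle $\cC'$ in $M'$,
\begin{equation}\label{nat}
h_{(f\times1)^*\xi}(\cC')=h_\xi(f_*\cC').
\end{equation}

\emph{The diagonal.} Take $M=X$, and represent $\pr_ic_\cH(\Delta)$ by a
cocycle $(a,b,c)$ of \eqref{cone}. Then $[b]=[a]=[\Delta]_i$, that is,
$\int_\gamma b=[\gamma]\in\sH_\C$ for each $i$-cycle $\gamma$ in $X$.
Projecting to $V$, we see that the curvature of $h_\Delta$ has the same
periods as $\theta$. Holomorphic forms on $X$ are determined by their periods,
so this curvature is $\theta$:
\begin{equation}\label{univ}
h_\Delta(\partial\Gamma)\equiv\int_\Gamma\theta\pmod\Lambda.
\end{equation}

\emph{Reduction to the diagonal.} Choose a connected finite \'etale cover
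$\pi:U'\to U$ over which all the covers $Y\to U$ become trivial. The pull-back
of $\zeta$ to $U'\times X$ is a combination of graphs of morphisms
$f_\nu:U'\to X$. Hence
\[
(\pi\times1)^*\zeta=\sum_\nu m_\nu\,(f_\nu\times1)^*\Delta,
\qquad
\zeta_*\pi_*=\sum_\nu m_\nu\,f_{\nu*}\quad\text{on chains}.
\]
Let $\cC$ be an $(i-1)$-cycle in $U$. Replacing each simplex by the average of
its lifts gives a cycle $\cC'$ in $U'$ with $\pi_*\cC'=\cC$. By \eqref{nat},
\begin{equation}\label{key}
h_\zeta(\cC)=h_{(\pi\times1)^*\zeta}(\cC')
=\sum_\nu m_\nu\,h_\Delta(f_{\nu*}\cC')=h_\Delta(\zeta_*\cC).
\end{equation}
The K\"unneth component $[\xi]_{i-1}$ is also linear in $\xi$ and natural in
$M$. The same computation therefore gives
\begin{equation}\label{betti}
[\zeta]_{i-1}(\cC)=[\Delta]_{i-1}(\zeta_*\cC)=[\zeta_*\cC]\in H_{i-1}(X,\Q).
\end{equation}

\emph{Conclusion.} Since $\cZ\in\cL^i$, we have $[\zeta]_{i-1}=0$ for small
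$U$, and \eqref{betti} proves (i). Writing $\zeta_*\cC=\partial\Gamma$ in
\eqref{key} and applying \eqref{univ}, we get $h_\zeta=\chi_i(\cZ)$. Now
$h_\zeta$ is the restriction of the character $h_{\bar\zeta}$ on $S$. For
$\cC=\partial\cK$ we may take $\Gamma=\zeta_*\cK$, so the curvature is
$\zeta^*\theta$. This proves (ii). Finally $h_\zeta$ represents
$\phi_i(\Psi_i(\cZ))$ by definition, which proves (iii).
\end{proof}

\begin{rem}
The equality $h_\zeta=\chi_i(\cZ)$ used only the topological condition
$[\zeta]_{i-1}=0$. So the integrals \eqref{chi} respect rational equivalence
on all cycles satisfying that condition. The character $h_\Delta$ may depend
on the splitting \eqref{split}, but by \eqref{univ} its values on boundaries
do not.
\end{rem}

\section{\textbf{Formulas on products of curves}}

Let $X=C_1\times\dots\times C_n$, where the $C_j/\Qb$ are smooth projective
curves of positive genus with base points $o\in C_j(\Qb)$. Take $i=n$. Then
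$V=\bigotimes_j\Omega^1(C_j)^\vee$ and
$\theta=\theta_1\wedge\dots\wedge\theta_n$, where $\theta_j$ is the identity
tensor of $\Omega^1(C_j)$. Points $p_j\in C_j(k)$ determine the \emph{box
cycle}
\[
\cZ=\bigl((p_1)-(o)\bigr)\times\dots\times\bigl((p_n)-(o)\bigr).
\]
They also determine a rational map $s:S\to X$, which is a morphism because
the genera are positive.

On $C_j$ choose smooth oriented simple closed curves $\hat\alpha_j^a$ (the
\emph{cuts}) that avoid $o$ and form a basis of $H_1(C_j,\Q)$. Let
$\delta_j^a$ be the $1$-current counting signed crossings of $\hat\alpha_j^a$,
and let $\{\alpha_j^a\}$ be the homology basis dual to $\{[\delta_j^a]\}$. The
current
\[
T_j:=\sum_a\Bigl(\int_{\alpha_j^a}\theta_j\Bigr)\,\delta_j^a
\]
has the same periods as $\theta_j$. Hence $\theta_j-T_j=dz_j$, where $z_j$ is
a branch of the abelian integral $\int_o\theta_j$ that vanishes at $o$ and
jumps along the cuts. Define a $V$-valued $(n-1)$-current on $X$ by
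\begin{equation}\label{R}
R:=\sum_{j=1}^n(-1)^{j-1}\,T_1\wedge\dots\wedge T_{j-1}\wedge
z_j\,\theta_{j+1}\wedge\dots\wedge\theta_n .
\end{equation}
The sum for $dR$ telescopes:
\begin{equation}\label{dR}
dR=\theta-T_1\wedge\dots\wedge T_n.
\end{equation}

Say that an $(n-1)$-cycle $\cC$ in $U$ is \emph{in general position} if the
simplices of $s_*\cC$ and their faces are transverse to all the submanifolds
\begin{equation}\label{cuts}
\hat\alpha_1^{a_1}\times\dots\times\hat\alpha_j^{a_j}\times
C_{j+1}\times\dots\times C_n\qquad(1\le j\le n).
\end{equation}
Then $\int_{s_*\cC}R$ is defined: its $j$th term is an integral over the
intersection of $s_*\cC$ with cuts in the first $j-1$ factors.

\begin{prop}\label{box}
The box cycle $\cZ$ lies in $\cL^nZ^n(X_k)$, and for $\cC$ in general position
\[
\chi_n(\cZ)(\cC)\equiv\int_{s_*\cC}R\pmod\Lambda .
\]
\end{prop}

\begin{proof}
Let $e_j:X\to X$ replace the $j$th coordinate by $o$, and put
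$P=\prod_j(1-e_{j*})$. Then $P^2=P$ and $\cZ=P(p_1,\dots,p_n)$, so $P\cZ=\cZ$.
For $m<n$, every K\"unneth summand of $\sH_m$ has a factor $H_0(C_j)$, so $P$
kills $\sH_m$. Being induced by an endomorphism of $\sK$, the operator $P$
preserves $\cL^\bullet$ and acts on $Gr^m_\cL$ through $\sH_m$. Thus if
$\cZ\in\cL^m$ with $m<n$, then $\Psi_m(\cZ)=P\Psi_m(\cZ)=0$. By induction
$\cZ\in\cL^n$.

Replace each $\delta_j^a$ by a Thom form supported in an $\epsilon$-collar of
its cut, with the collars avoiding $o$. This gives smooth
$T_j^\epsilon$, $z_j^\epsilon$, $R^\epsilon$, which still satisfy
\eqref{R} and \eqref{dR}. The $z_j^\epsilon$ are uniformly bounded and equal
to $z_j$ off the collars. On the subvariety where the $r$th coordinate is $o$,
the forms $T_r^\epsilon$, $z_r^\epsilon$ and $\theta_r$ all restrict to zero,
and therefore so does $R^\epsilon$.

Write $\partial\Gamma=\zeta_*\cC=P(s_*\cC)$. This cycle is $s_*\cC$ plus
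cycles lying in such subvarieties. Stokes' theorem gives
\[
\int_{s_*\cC}R^\epsilon=\int_{\partial\Gamma}R^\epsilon
=\int_\Gamma\theta-\int_\Gamma T_1^\epsilon\wedge\dots\wedge T_n^\epsilon .
\]
By general position, $\partial\Gamma$ misses the tori
$\hat\alpha_1^{a_1}\times\dots\times\hat\alpha_n^{a_n}$. So for small
$\epsilon$ the last integral is a sum of periods
$\int_{\alpha_1^{a_1}\times\dots\times\alpha_n^{a_n}}\theta$, multiplied by
the (rational) intersection numbers of $\Gamma$ with these tori. It is an
element of $\Lambda$ independent of $\epsilon$. By transversality the left
side tends to $\int_{s_*\cC}R$ as $\epsilon\to0$.
\end{proof}

By Sard's theorem, applied to one factor at a time, the cuts can be placed so
that $s$ itself is transverse to \eqref{cuts}. Then $s^*R$ is a current on
$S$, and by \eqref{dR} its differential is $s^*\theta$ minus a
$\Lambda$-valued cycle. Every cycle in $U$ is homologous to one in general
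position, and the curvature $s^*\theta$ is known, so Proposition \ref{box}
determines the whole character. In other words, \emph{the current $s^*R$
represents $\chi_n(\cZ)$}. For $n=3$ and $n=2$ its components are the formulas
\cite[(14.1), (14.2)]{Ke}, up to the orientation conventions for the cuts.

\begin{example*}
Let $E/\Qb$ be an elliptic curve, with $E(\C)\cong\C/(\Z+\Z\tau)$ and origin
$o$. Take $X=E\times E$ and $S=E$, let $p_1$ be the generic point, and let
$p_2\in E(\Qb)$ be the image of $u\in\C$. Here $V=\C$ and
$\Lambda=\Q+\Q\tau+\Q\tau^2$. With cuts avoiding $p_2$, formula \eqref{R}
gives
\[
\chi_2(\cZ)(\cC)\equiv-u\int_\cC dz\pmod\Lambda .
\]
So $\chi_2(\cZ)=0$ exactly when $u\in\Lambda\cap\tau^{-1}\Lambda$. By
Schneider's theorem \cite{Sc}, $\tau$ is quadratic or transcendental, and in
either case this intersection is $\Q+\Q\tau$. Hence $\chi_2$ detects $\cZ$
whenever $p_2$ has infinite order. This is the case of equal curves in
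\cite[Prop.~16.1]{Ke}; that $\cZ$ is nonzero in the Chow group is a special
case of the theorem of \cite{RS}.
\end{example*}

\end{document}
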